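\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\begin{center}
{\bf A Short Proof of the Central Limit Theorem for Jack Measure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Running head: Partial Fractions and Jack Measure}
\end{center}

\bigskip

{\bf Abstract}: Fulman proved that the sum of the $\alpha$-contents of a
Jack$_{\alpha}$ distributed partition of $n$ is asymptotically normal, with
error $O(n^{-1/4})$. We give a short proof, starting from the definition of the
measure. All of the combinatorics is read off from one rational function, and
the only result quoted is the standard bound on the solution of Stein's
equation. Symmetric functions, exchangeable pairs and estimates on the longest
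row are not needed. One further page gives the error term
$17\max(1/\sqrt{n},\sqrt{\alpha}/n)$, which is of the form conjectured by
Fulman.

\section{Introduction}

Our aim is an elementary treatment of the central limit theorem for
Jack$_{\alpha}$ measure. For $\alpha>0$, this measure gives a partition
$\lambda$ of $n$ the weight
\[ \pi(\lambda)=\frac{\alpha^n n!}{\prod_{s\in\lambda}
(\alpha a(s)+l(s)+1)(\alpha a(s)+l(s)+\alpha)}. \]
The arm $a(s)$ counts the boxes to the right of the box $s$ in its row, and the
leg $l(s)$ counts the boxes below $s$ in its column. At $\alpha=1$ this is the
Plancherel measure of the symmetric group.

The box $s$ in row $i$ and column $j$ has {\it content}
$c(s)=\alpha(j-1)-(i-1)$. For instance the partition $(2,1)$ has weight
$\frac{6\alpha}{(\alpha+2)(2\alpha+1)}$ and contents $0,\alpha,-1$. With the
usual notation $n(\lambda)=\sum_i (i-1)\lambda_i$, and with $\lambda'$ the
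transpose of $\lambda$, the statistic of interest is
\[ W_{\alpha}(\lambda)
=\frac{\alpha n(\lambda')-n(\lambda)}{\sqrt{\alpha\binom{n}{2}}}
=\frac{\sum_{s\in\lambda}c(s)}{\sqrt{\alpha\binom{n}{2}}}, \]
where $\lambda$ is drawn from $\pi$. Let $\Phi$ be the standard normal
distribution function, and for a random variable $V$ put
\[ D(V)=\sup_{t\in\mathbb{R}}|P(V\leq t)-\Phi(t)|. \]
We reprove the following result, the main theorem of \cite{F1}.

\begin{theorem}\label{main} (\cite{F1}) Let $\alpha\geq 1$. There is a constant
$A_{\alpha}$, depending only on $\alpha$, such that
$D(W_{\alpha})\leq A_{\alpha}n^{-1/4}$ for all $n\geq 2$.
\end{theorem}

Our proof in fact gives the bound $11\alpha n^{-1/3}$. Taking more care in its
last step gives the next theorem, which proves a conjecture made in \cite{F1}.

\begin{theorem}\label{conj} For all $\alpha\geq 1$ and $n\geq 2$,
\[ D(W_{\alpha})\leq 17\max\left(\frac{1}{\sqrt n},
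\frac{\sqrt{\alpha}}{n}\right). \]
\end{theorem}

Transposing diagrams interchanges $\alpha$ with $1/\alpha$ and changes the sign
of the statistic, so both theorems have counterparts for $\alpha<1$.

Let us describe the earlier work. For $\alpha=1$, asymptotic normality is due
to Kerov \cite{K1} and the rate $n^{-1/2}$ to Shao and Su \cite{SS}. For
general fixed $\alpha$, Fulman improved the rate in Theorem \ref{main} to
$n^{-s}$ for every $s<1/2$ by martingale theory \cite{F2}, and then to
$n^{-1/2}$ by an inductive form of Stein's method \cite{F3}. Fulman and
Goldstein \cite{FG} proved the analog of Theorem \ref{conj} for the $L^1$
distance. Chen, Rai\v{c} and Th\`anh \cite{CRT} proved that
$D(W_{\alpha})\leq 8.2\max(1/\sqrt n,\sqrt{\alpha}\log n/n)$ for $n\geq 3$.
Sharper bounds for $\alpha$ much larger than $n$ are in \cite{CRT} and
\cite{CGR}. As far as we know, the logarithm had not been removed in general;
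see the account in \cite{TT}.

These proofs draw on the theory of Jack polynomials. The shortest earlier route
to Theorem \ref{main} known to us is through the $L^1$ bound of \cite{FG}. That
paper imports three things. The first is the linear regression property of an
exchangeable pair, proved in \cite{F1} by comparing two Markov chains through
the orthogonality relations and the Pieri rule. The second is the variance,
derived in \cite{F1} from Hanlon's theorem on the Metropolis algorithm. The
third is a set of moment formulas from \cite{F3}, where the fourth moment comes
from a formula of Lassalle \cite{La} and the Cauchy identity for Macdonald
polynomials. The arguments of \cite{F1}, \cite{F3} and \cite{CRT} also need
tail estimates. Here all of these inputs are replaced by one telescoping
product and one power series expansion, after which the probabilistic argument
takes about a page.

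Most of the individual ideas have appeared before. The rational function, its
two partial fraction expansions and the growth process are Kerov's \cite{K2},
and their expression through contents was developed by Lassalle \cite{La}. The
moment identities of Section \ref{growth} can be found in \cite{K2}, \cite{La}
and \cite{F2}, and were combined with Stein's equation in \cite{F3}. The
auxiliary variable $U$ of Section \ref{CLT} is a zero bias transform in the
sense of Goldstein and Reinert \cite{GR}. It produces the coupling of
\cite{FG}, which we obtain without passing through an exchangeable pair. The
idea of evaluating Stein's equation at the zero biased variable, and undoing
the perturbation afterwards, is taken from Section 3 of \cite{CRT}. Lemma
\ref{smooth} is a small variation on Lemma 1 of Bolthausen \cite{B}. Our
contribution is the short self-contained route to Theorem \ref{main}, together
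with the observation that the conditional second moment of $U$ is concentrated
enough for Bolthausen's argument to give Theorem \ref{conj}.

The one fact used without proof is the following lemma of Stein.

\begin{lemma}\label{stein} (\cite{St}, Lecture II; \cite{CGS}, Lemmas 2.2 and
2.3) For each real $t$ there is a function $f$ on $\mathbb{R}$, bounded in
absolute value by $1$ and Lipschitz with constant $1$, such that
\[ f'(w)-wf(w)={\bf 1}(w\leq t)-\Phi(t)\quad\mbox{for all } w\neq t. \]
\end{lemma}

Section \ref{rational} introduces the rational function and relates its
residues to $\pi$. Section \ref{growth} uses it to grow a random partition and
to compute moments. Section \ref{CLT} proves Theorem \ref{main}. Section
\ref{sharp}, which is not needed for that theorem, proves Theorem \ref{conj}.
Throughout, $\alpha\geq 1$ and $\beta=\alpha-1$. We write $E^{\lambda}$ for
conditional expectation given $\lambda$, and $\|V\|=(EV^2)^{1/2}$.

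\section{Properties of Kerov's Rational Function}\label{rational}

In this section we attach a rational function to each partition and prove two
facts about it.

Give the label $\alpha j-i$ to the lattice point $j$ steps east and $i$ steps
south of the top left corner of the diagram. A box of content $c$ then has the
following labels at its corners:
\[ \begin{array}{ccc} c & & c+\alpha\\ & \square & \\ c-1 & & c+\beta
\end{array} \]
The {\it boundary} of $\lambda$ is the lattice path which comes north along the
vertical axis, follows the southeast rim of $\lambda$, and leaves east along
the horizontal axis. The label increases by $1$ at each north step and by
$\alpha$ at each east step. Let
\[ x_0<y_1<x_1<\cdots<y_m<x_m \]
be the labels at which the path turns. The turns from north to east are at the
$x_k$, which are the contents of the boxes that can be added to $\lambda$. The
turns from east to north are at the $y_k$, and the $y_k-\beta$ are the contents
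of the boxes that can be removed. Define
\[ G_{\lambda}(z)=\frac{(z-y_1)\cdots(z-y_m)}{(z-x_0)(z-x_1)\cdots(z-x_m)}. \]
For example $G_{\emptyset}(z)=\frac1z$ and
$G_{(1)}(z)=\frac{z-\beta}{(z+1)(z-\alpha)}$.

Write $\lambda\nearrow\Lambda$ if $\Lambda$ is $\lambda$ with one box added,
and let $c(\Lambda/\lambda)$ be the content of that box. Lemma \ref{addbox}
records the effect of this move.

\begin{lemma}\label{addbox} If $\lambda\nearrow\Lambda$ and
$c=c(\Lambda/\lambda)$, then
\[ \frac{G_{\Lambda}(z)}{G_{\lambda}(z)}
=\frac{(z-c)(z-c-\beta)}{(z-c-\alpha)(z-c+1)}
=1+\frac{\alpha}{(z-c-\alpha)(z-c+1)}. \]
\end{lemma}

\begin{proof} The new boundary goes from $c-1$ to $c+\alpha$ by way of
$c+\beta$ instead of $c$. So the pole at $c$ is lost and a zero at $c+\beta$ is
gained. At each of $c-1$ and $c+\alpha$, either a zero is lost or a pole is
gained. \end{proof}

For $\lambda$ of size $n$, define numbers $p(\lambda,\Lambda)$ and (when
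$n\geq 1$) $q(\lambda,\tau)$ by the partial fraction expansions
\begin{align}
G_{\lambda}(z)&=\sum_{\Lambda:\,\lambda\nearrow\Lambda}
\frac{p(\lambda,\Lambda)}{z-c(\Lambda/\lambda)},\label{defp}\\
\frac{1}{G_{\lambda}(z)}&=z+\mbox{constant}
-\alpha n\sum_{\tau:\,\tau\nearrow\lambda}
\frac{q(\lambda,\tau)}{z-\beta-c(\lambda/\tau)}.\label{defq}
\end{align}
The next lemma is the only place where the formula for $\pi$ is used.

\begin{lemma}\label{balance} If $\lambda\nearrow\Lambda$, then
$p(\lambda,\Lambda)$ and $q(\Lambda,\lambda)$ are positive, and
\[ \pi(\lambda)p(\lambda,\Lambda)=\pi(\Lambda)q(\Lambda,\lambda). \]
\end{lemma}

\begin{proof} Let $n=|\lambda|$ and $c=c(\Lambda/\lambda)$. Let $C$ and $R$ be
the sets of boxes of $\lambda$ in the column and in the row of the new box. For
$s\in\lambda$ write $d=d(s)=\alpha a(s)+l(s)$, computed in $\lambda$.

On the boundary of $\lambda$, the north steps after $c$ lie at the ends of the
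rows of the boxes $s\in C$. The step belonging to $s$ starts $a(s)+1$ units
east and $l(s)$ units north of $c$, so it runs from $c+d+\alpha$ to
$c+d+\alpha+1$. The east steps before $c$ lie at the bottoms of the columns of
the boxes $s\in R$. The step belonging to $s$ ends $a(s)$ units west and
$l(s)+1$ units south of $c$, so it runs from $c-d-1-\alpha$ to $c-d-1$.

A maximal run of these north steps leads from a zero of $G_{\lambda}$ to the
next pole, and a maximal run of these east steps leads from a pole to the next
zero. Hence, by telescoping along each run, $G_{\lambda}(c+u)=F(u)/u$, where
\[ F(u)=\prod_{s\in C}\frac{u-d-\alpha}{u-d-\alpha-1}
\prod_{s\in R}\frac{u+d+1}{u+d+1+\alpha}. \]
Lemma \ref{addbox} now gives
\[ \frac{1}{G_{\Lambda}(c+u)}=\frac{(u-\alpha)(u+1)}{(u-\beta)F(u)}. \]
The two values
\[ F(0)=\prod_{C}\frac{d+\alpha}{d+\alpha+1}\prod_{R}\frac{d+1}{d+\alpha+1},
\qquad
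F(\beta)=\prod_{C}\frac{d+1}{d+2}\prod_{R}\frac{d+\alpha}{d+2\alpha} \]
are positive. Taking the residue of $G_{\lambda}(c+u)$ at $u=0$ and that of
$1/G_{\Lambda}(c+u)$ at $u=\beta$, we find
\[ p(\lambda,\Lambda)=F(0),\qquad q(\Lambda,\lambda)=\frac{1}{(n+1)F(\beta)}. \]

Finally, the denominator of $\pi(\lambda)$ is $\prod_s(d+1)(d+\alpha)$. Adding
the new box raises $d$ by $1$ on $C$ and by $\alpha$ on $R$, and the new box
itself contributes the factor $\alpha$. Therefore
$\pi(\Lambda)/\pi(\lambda)=(n+1)F(0)F(\beta)$, as required. \end{proof}

\section{Construction of the Growth Process}\label{growth}

We now expand $G_{\lambda}$ at infinity. This shows that $p$ and $q$ are
transition probabilities, and gives their moments at the same time. Put
\[ S(\lambda)=\sum_{s\in\lambda}c(s),\qquad
Q(\lambda)=\sum_{s\in\lambda}c(s)^2. \]

\begin{prop}\label{moments} There is a Markov chain
$\emptyset=\lambda(0)\nearrow\lambda(1)\nearrow\cdots$ in which $\lambda(n)$
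has the Jack$_{\alpha}$ distribution on partitions of $n$, and for which the
contents $X_n=c(\lambda(n+1)/\lambda(n))$, $n\geq 0$, satisfy:
\begin{enumerate}
\item $E^{\lambda(n)}X_n=0$ and $E^{\lambda(n)}X_n^2=\alpha n$.
\item $E^{\lambda(n)}X_n^4=3\alpha\left[Q(\lambda(n))+\beta S(\lambda(n))\right]
+\alpha\beta^2n+\alpha^2\binom{n+1}{2}$.
\item $E^{\lambda(n+1)}X_n=\frac{2}{n+1}S(\lambda(n+1))$.
\end{enumerate}
\end{prop}

\begin{proof} The ratio in Lemma \ref{addbox} is
\[ 1+\frac{\alpha}{z^2}+\frac{\alpha(2c+\beta)}{z^3}
+\frac{\alpha(3c^2+3\beta c+\beta^2+\alpha)}{z^4}+O(z^{-5}). \]
Multiply this over the boxes of a partition $\lambda$ of $n$, and write $S,Q$
for $S(\lambda),Q(\lambda)$. Since $G_{\emptyset}(z)=1/z$, we get
\[ G_{\lambda}(z)=\frac1z+\frac{\alpha n}{z^3}+\frac{\alpha(2S+\beta n)}{z^4}
+\frac{3\alpha(Q+\beta S)+\alpha\beta^2n+\alpha^2\binom{n+1}{2}}{z^5}
+O(z^{-6}), \]
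and so
\[ \frac{1}{G_{\lambda}(z)}=z-\frac{\alpha n}{z}
-\frac{\alpha(2S+\beta n)}{z^2}+O(z^{-3}). \]

By \eqref{defp}, the coefficient of $z^{-r-1}$ in $G_{\lambda}$ is
$\sum_{\Lambda}p(\lambda,\Lambda)c(\Lambda/\lambda)^r$. The case $r=0$ shows
that $p$ defines a Markov chain, and the cases $r=1,2,4$ give parts 1 and 2.

In the same way, comparing the second expansion with \eqref{defq} gives, for
$n\geq 1$,
\[ \sum_{\tau}q(\lambda,\tau)=1,\qquad
\sum_{\tau}q(\lambda,\tau)c(\lambda/\tau)=\frac{2S}{n}. \]
The first identity and Lemma \ref{balance} give
$\sum_{\lambda}\pi(\lambda)p(\lambda,\Lambda)=\pi(\Lambda)$, so each
$\lambda(n)$ has law $\pi$. Lemma \ref{balance} then says that $q$ is the
conditional law of $\lambda(n)$ given $\lambda(n+1)$. Thus part 3 is the second
identity, applied at size $n+1$. \end{proof}

The unconditional moments follow at once.

\begin{cor}\label{uncond} For $\lambda=\lambda(n)$ one has $ES(\lambda)=0$,
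\[ ES(\lambda)^2=EQ(\lambda)=\alpha\binom n2,\qquad
EX_n^4=\alpha n\left(\beta^2+\alpha(2n-1)\right). \]
\end{cor}

\begin{proof} We have $S(\lambda)=\sum_{k<n}X_k$ and
$Q(\lambda)=\sum_{k<n}X_k^2$. By part 1 of Proposition \ref{moments} and the
Markov property, the $X_k$ are martingale differences with $EX_k^2=\alpha k$.
This gives the claims about $S$ and $Q$. The last claim follows by taking
expectations in part 2. \end{proof}

\section{Central Limit Theorem for Jack Measure}\label{CLT}

This section proves Theorem \ref{main}, by showing that a small perturbation of
$W_{\alpha}$ is close to normal. Fix $n\geq 2$, let $\lambda=\lambda(n)$, and
set
\[ \sigma^2=\alpha\binom n2,\qquad
W=W_{\alpha}=\frac{S(\lambda)}{\sigma},\qquad T=\frac{X_n}{\sigma}, \]
\[ v=\frac{2}{n-1},\qquad
\epsilon=\max\left(\frac{1}{\sqrt n},\frac{\sqrt{\alpha}}{n}\right). \]
Then $\|W\|=1$, $E^{\lambda}T=0$ and $E^{\lambda}T^2=v\leq 4\epsilon^2$.

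The sum $W+T$ is a function of $\lambda(n+1)$. So part 3 of Proposition
\ref{moments} gives $E[Tf(W+T)]=\frac{2}{n+1}E[(W+T)f(W+T)]$ for any function
$f$. After rearranging,
\begin{equation}\label{key}
E[Tf(W+T)]=v\,E[Wf(W+T)].
\end{equation}

Let $U$ be a random variable whose conditional density given $\lambda$ is
\[ \rho(u)=v^{-1}E^{\lambda}[T{\bf 1}(T>u)]
=v^{-1}E^{\lambda}[-T{\bf 1}(T\leq u)]. \]
Using the first expression for $u\geq 0$ and the second for $u<0$, one sees
that $\rho\geq 0$ and that, for locally Lipschitz $g$,
\begin{equation}\label{zero}
\int g'(u)\rho(u)\,du=v^{-1}E^{\lambda}[T(g(T)-g(0))]
=v^{-1}E^{\lambda}[Tg(T)].
\end{equation}
The choice $g(u)=u$ confirms that $\rho$ has total mass $1$.

\begin{prop}\label{perturbed} $\|U\|\leq 2\epsilon$ and
$D(W+U)\leq 6\epsilon$.
\end{prop}

\begin{proof} Take $g(u)=u^3$ in \eqref{zero} and apply Corollary \ref{uncond}.
Since $\beta^2+\alpha\leq\alpha^2$ and $\sigma^2\geq\alpha n^2/4$,
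\begin{equation}\label{Ubound}
3EU^2=\frac{EX_n^4}{\alpha n\sigma^2}
=\frac{\beta^2+\alpha(2n-1)}{\sigma^2}
\leq\frac{\alpha^2}{\sigma^2}+\frac4n\leq 8\epsilon^2.
\end{equation}
This proves the first assertion.

Now fix $t$ and let $f$ be as in Lemma \ref{stein}. Taking $g(u)=f(W+u)$ in
\eqref{zero} and using \eqref{key} gives $Ef'(W+U)=E[Wf(W+T)]$. As $W+U$ has a
density, it follows that
\begin{align*}
P(W+U\leq t)-\Phi(t)&=E[f'(W+U)-(W+U)f(W+U)]\\
&=E[W(f(W+T)-f(W+U))]-E[Uf(W+U)].
\end{align*}
By the Cauchy-Schwarz inequality, the absolute value of this is at most
$\|W\|\,\|T-U\|+\|U\|\leq\|T\|+2\|U\|\leq 6\epsilon$. \end{proof}

It remains to remove $U$, for which Chebyshev's inequality is enough.

\begin{proof}[Proof of Theorem \ref{main}] Let $\eta>0$. On the event
$|U|\leq\eta$, the inequality $W+U\leq t-\eta$ implies $W\leq t$, which in turn
implies $W+U\leq t+\eta$. Since $\Phi'\leq 1$, Proposition \ref{perturbed}
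gives
\[ D(W)\leq D(W+U)+\eta+P(|U|>\eta)
\leq 6\epsilon+\eta+\frac{4\epsilon^2}{\eta^2}. \]
Take $\eta=n^{-1/3}$ and use $\epsilon^2\leq\alpha/n$. The result is
$D(W)\leq 11\alpha n^{-1/3}$, so the theorem holds with $A_{\alpha}=11\alpha$.
\end{proof}

\section{The Conjectured Error Term}\label{sharp}

To prove Theorem \ref{conj} we apply Chebyshev's inequality conditionally on
$\lambda$. Keep the notation of Section \ref{CLT} and put $Y=E^{\lambda}U^2$.
The first lemma shows that $Y$, whose mean is of order $\epsilon^2$, is nearly
constant.

\begin{lemma}\label{conc} $E|Y-EY|\leq 5\epsilon^3$. \end{lemma}

\begin{proof} By \eqref{zero}, $Y=E^{\lambda}X_n^4/(3\alpha n\sigma^2)$. Hence
part 2 of Proposition \ref{moments} and Corollary \ref{uncond} give
\[ n(Y-EY)=\frac{Q(\lambda)-\sigma^2}{\sigma^2}+\frac{\beta}{\sigma}W. \]
By part 1 of that proposition, $Q(\lambda)-\sigma^2=\sum_{k<n}(X_k^2-\alpha k)$
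is a sum of martingale differences. So Corollary \ref{uncond} and
\eqref{Ubound} give
\[ E(Q(\lambda)-\sigma^2)^2\leq\sum_{k<n}EX_k^4
\leq\sigma^2\left(\beta^2+\alpha(2n-1)\right)\leq 8\epsilon^2\sigma^4. \]
Also $0\leq\beta/\sigma\leq 2\sqrt{\alpha}/n\leq 2\epsilon$. Thus
$\|Y-EY\|\leq(\sqrt8+2)\epsilon/n\leq 5\epsilon^3$. \end{proof}

The second lemma is Bolthausen's smoothing inequality \cite{B}, with an extra
term so that no uniform bound on $Y$ is required. As usual $x^+=\max(x,0)$.

\begin{lemma}\label{smooth} For every $\eta>0$,
\[ D(W)\leq 2D(W+U)+2\eta+\frac{E(Y-\eta^2)^+}{2\eta^2}. \]
\end{lemma}

\begin{proof} Fix $t$. Let $h(w)=\eta^2/(t+2\eta-w)^2$ for $w\leq t$, and
$h(w)=0$ for $w>t$. Then $0\leq h\leq\frac14$ and $\int h=\eta/2$. Since $W$ is
a function of $\lambda$, Chebyshev's inequality given $\lambda$ shows that
\[ P(W\leq t,\ W+U>t+2\eta)\leq\frac{E[h(W)Y]}{\eta^2}
\leq Eh(W)+\frac{E(Y-\eta^2)^+}{4\eta^2}. \]
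For $0<r<\frac14$ the set $I_r=\{w:h(w)>r\}$ is an interval, so
$P(W\in I_r)\leq 2D(W)+|I_r|/\sqrt{2\pi}$, where $|I_r|$ is its length.
Integrating over $r$ gives
\[ Eh(W)\leq\frac{D(W)}{2}+\frac{\eta}{2\sqrt{2\pi}}. \]
Moreover $P(W+U\leq t+2\eta)\leq\Phi(t)+2\eta/\sqrt{2\pi}+D(W+U)$. Combining
these bounds and using $\frac52<\sqrt{2\pi}$,
\[ P(W\leq t)-\Phi(t)\leq\frac{D(W)}{2}+D(W+U)+\eta
+\frac{E(Y-\eta^2)^+}{4\eta^2}. \]
The same argument applied to $-W,-U,-t$ gives the same bound for
$\Phi(t)-P(W<t)$, and hence for $\Phi(t)-P(W\leq t)$. Take the supremum over
$t$ and solve for $D(W)$. \end{proof}

The two lemmas and Proposition \ref{perturbed} now give the conjectured bound.

\begin{proof}[Proof of Theorem \ref{conj}] Apply Lemma \ref{smooth} with
$\eta=2\epsilon$. By Proposition \ref{perturbed}, $D(W+U)\leq 6\epsilon$ and
$EY\leq\eta^2$, so that $(Y-\eta^2)^+\leq|Y-EY|$. Lemma \ref{conc} then gives
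\[ D(W)\leq 12\epsilon+4\epsilon+\frac{5\epsilon^3}{8\epsilon^2}
\leq 17\epsilon. \qedhere \]
\end{proof}

\begin{thebibliography}{CGR}

\bibitem[B]{B} E. Bolthausen, Exact convergence rates in some martingale
central limit theorems, Ann. Probab. {\bf 10} (1982), 672--688.

\bibitem[CGR]{CGR} L. H. Y. Chen, L. Goldstein, and A. R\"ollin, Stein's method
via induction, arXiv:1903.09319.

\bibitem[CGS]{CGS} L. H. Y. Chen, L. Goldstein, and Q.-M. Shao, Normal
approximation by Stein's method, Springer, 2011.

\bibitem[CRT]{CRT} L. H. Y. Chen, M. Rai\v{c}, and L. V. Th\`anh, On the error
bound in the normal approximation for Jack measures, Bernoulli {\bf 27} (2021),
442--468.

\bibitem[F1]{F1} J. Fulman, Stein's method, Jack measure, and the Metropolis
algorithm, J. Combin. Theory Ser. A {\bf 108} (2004), 275--296.

\bibitem[F2]{F2} J. Fulman, Martingales and character ratios, Trans. Amer.
Math. Soc. {\bf 358} (2006), 4533--4552.

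\bibitem[F3]{F3} J. Fulman, An inductive proof of the Berry-Esseen theorem for
character ratios, Ann. Comb. {\bf 10} (2006), 319--332.

\bibitem[FG]{FG} J. Fulman and L. Goldstein, Zero biasing and Jack measures,
Combin. Probab. Comput. {\bf 20} (2011), 753--762; see also arXiv:1010.4759.

\bibitem[GR]{GR} L. Goldstein and G. Reinert, Stein's method and the zero bias
transformation with application to simple random sampling, Ann. Appl. Probab.
{\bf 7} (1997), 935--952.

\bibitem[K1]{K1} S. V. Kerov, Gaussian limit for the Plancherel measure of the
symmetric group, C. R. Acad. Sci. Paris S\'er. I {\bf 316} (1993), 303--308.

\bibitem[K2]{K2} S. V. Kerov, Anisotropic Young diagrams and Jack symmetric
functions, Funct. Anal. Appl. {\bf 34} (2000), 41--51.

\bibitem[La]{La} M. Lassalle, Jack polynomials and some identities for
partitions, Trans. Amer. Math. Soc. {\bf 356} (2004), 3455--3476.

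\bibitem[SS]{SS} Q.-M. Shao and Z. Su, The Berry-Esseen bound for character
ratios, Proc. Amer. Math. Soc. {\bf 134} (2006), 2153--2159.

\bibitem[St]{St} C. Stein, Approximate computation of expectations, Institute
of Mathematical Statistics Lecture Notes, Volume 7, 1986.

\bibitem[TT]{TT} L. V. Th\`anh and N. N. Tu, Non-uniform Berry-Esseen bounds
for exchangeable pairs with applications to the mean-field classical $N$-vector
models and Jack measures, C. R. Math. {\bf 363} (2025), 757--776.

\end{thebibliography}

\end{document}
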